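\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Anti-Gravity from a Fractal Source: Static Solutions of Einstein's Equations for the Menger Sponge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Svozil has modeled a repulsive Menger sponge by a Schwarzschild metric with a postulated negative mass. We solve the nonlinear field equations with the sponge itself as the source. For every sufficiently small mass of either sign there is a static, asymptotically flat spacetime with a H\"older continuous metric, whose stress-energy is a measure on the sponge and which is an exact vacuum in every hole. For negative mass, freely falling bodies are repelled. The construction extends to sponges of Hausdorff dimension arbitrarily close to one. This is optimal, since no set of finite length can be the source of a static field with a continuous metric and square-integrable connection. Large dimension alone is not enough: a stress measure on a Koch curve or a Cantor dust forces spacetime to be flat.
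\end{abstract}

\maketitle

\section{Introduction}

Can a body that consists almost entirely of holes stand still under its own gravity, and can it push other bodies away?

Svozil~\cite{svozil} has suggested that vacancies in a fractal substratum act as negative mass, with the Menger sponge as the prototype. He substitutes $2M=SL$ in the Schwarzschild metric, where $S$ is a net defect strength and $L$ a length, and recovers the repulsion familiar from negative mass~\cite{bondi}. As he points out, this is an ansatz. The source of that metric is a point singularity, and the field equations with a fractal source are left unsolved.

Earlier work on concentrated sources does not settle the problem. Geroch and Traschen~\cite{gt} showed that bounded nondegenerate metrics with locally square-integrable derivatives have distributional curvature, and that in this class shells can be sources while strings cannot. Andersson, Beig and Schmidt~\cite{abs} constructed static bodies without symmetry, for weak gravity and smooth boundaries. One can stack spherical shells at a Cantor set of radii, but such a source is built from surfaces, and the sponge contains none. Charged dust can be distributed freely~\cite{mp}, but then an electric field fills the holes. Recent positive mass theorems allow fractal singular sets; in three dimensions, a set of dimension below $2/3$ cannot hide negative mass in a bounded metric~\cite{kww}. These theorems concern a single time slice and do not address equilibrium.

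Here we construct static spacetimes whose source is the Menger sponge (Theorem~\ref{th:main}) and prove that they are repulsive for negative mass (Theorem~\ref{th:rep}). We also show that the threshold dimension for continuous static fields in the Geroch--Traschen class is exactly one (Theorems~\ref{th:main} and~\ref{th:nogo}). To our knowledge, neither a static Menger source in vacuum nor a static source of dimension between one and two was known in this class.

Section~\ref{sec:int} describes the geometry and the idea. Section~\ref{sec:model} constructs the metric, and Sec.~\ref{sec:vac} proves that it is a vacuum off the sponge. Section~\ref{sec:geo} treats free fall, Sec.~\ref{sec:en} the restrictions on the source, and Sec.~\ref{sec:disc} the scope of the results.

\section{Intuitive Analogies}
\label{sec:int}

\subsection{Fractals as Scaffolds}

Fix a base $b\ge3$ and call the digits $0$ and $b-1$ \emph{extreme}. A pair of digits $(i,j)$ is \emph{admissible} if one of them is extreme. For $b\ge4$ we also admit the two diagonal bands $|i-j|\le1$ and $|i+j-b+1|\le1$. A triple is admissible if one digit is extreme and the other two form an admissible pair.

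Base-$b$ expansions with extreme digits, admissible pairs and admissible triples define, respectively, a Cantor set $E\subset[0,1]$, a carpet $Z\subset[0,1]^2$ and a sponge $K\subset[0,1]^3$. For $b=3$ these are the middle-thirds set, the Sierpi\'nski carpet and the Menger sponge. The squares or cubes retained at step $n$ are the \emph{cells} of level $n$.

Let $\eta$ and $\mu$ be the probability measures on $E$ and $K$ that weight the cells of each level equally, and put
\begin{equation}
\alpha=\log2/\log b .
\end{equation}
There are between $2b$ and $60b$ admissible triples, and fewer than $b^3$. Hence $K$ has zero volume, and its dimension $D$ satisfies
\begin{equation}
1+\alpha\le D\le 1+\log60/\log b .
\label{eq:dim}
\end{equation}
Balls of radius $s$ obey $\eta(B_s)\le Cs^\alpha$ and $\mu(B_s)\le Cs^D$. Throughout, $C$ and $c$ denote positive constants that depend only on $b$.

We need three geometric facts.

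\emph{(G1) The sponge contains $Z\times E$ and its images under permutations of the axes.} This is immediate from the digits.

\emph{(G2) The carpet contains a triangulation of the unit square.} It contains the four sides, and for $b\ge4$ the main diagonal. For $b=3$ it contains the segments from $(0,0)$ and $(0,1)$ to $(1,\frac12)$, as is known~\cite{dt}. Indeed, if $x=2y$, then $3^nx$ and $3^ny$ cannot both have fractional part in $(\frac13,\frac23)$. The second segment is the mirror image of the first.

\emph{(G3) The first-level cells of $Z$ are connected through common sides, and those of $K$ through common faces. Two touching cells of $K$ of the same level are joined by a chain of at most eight such cells in which neighbors share a face.}

The first sentence holds because the frame is connected and the bands are attached to it. For the second, consider a block of triples with at most two consecutive digits in each coordinate. We claim that its admissible triples are face-connected.
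\begin{itemize}
\item If extreme digits occur in two or more coordinates of the block, make those coordinates extreme one at a time. This preserves admissibility, because every triple with two extreme digits is admissible.
\item If they occur in just one coordinate, the admissible triples form a piece of the band pattern, empty for $b=3$. In bands of width three, two diagonal neighbors always have a common side neighbor.
\item If they do not occur, no triple is admissible.
\end{itemize}
Now consider the cells at a lattice vertex. In each coordinate the two possible indices have expansions $(\dots,a,b-1,\dots,b-1)$ and $(\dots,a+1,0,\dots,0)$. Admissibility does not distinguish the two extreme digits, so each of the three binary choices matters at one digit position only. The cells at the vertex therefore form a product of connected sets of the kind just described. This proves (G3).

\subsection{Analogy to Stresses in Solids}

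In Kr\"oner's theory~\cite{kroner}, the defect content of a strain field $k$ is measured by its incompatibility
\begin{equation}
(\inc k)^{ij}=\epsilon^{ikp}\epsilon^{jlq}\partial_k\partial_l k_{pq},
\end{equation}
whose divergence vanishes identically. We shall see that the spatial Einstein equations equate the incompatibility of the metric with a sum of material and gravitational stresses. That sum must be divergence free, so the sponge has to bear its own weight.

A fractal has no interior in which to place an ordinary stress field. By (G2), however, it contains rigid trusses at every scale, and trusses carry stress measures~\cite{bgs}. A single loaded bar would be a string, which is too singular for gravity. We therefore use (G1) to spread every load over a Cantor family of parallel trusses. The resulting stress has dimension at least $1+\alpha$, which makes its gravitational field square integrable.

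\section{Quantitative Model}
\label{sec:model}

\subsection{The Static Field Equations}

With $G=c=1$, write a static metric on $\R\times\R^3$ as
\begin{equation}
g=-e^{2U}dt^2+e^{-2U}\gamma_{ij}\,dx^idx^j .
\end{equation}
Let $\rho$ and $p$ be the energy density and stress seen by static observers. Einstein's equations read~\cite{abs}
\begin{gather*}
\Delta_\gamma U=4\pi e^{-2U}(\rho+\tr p),\\
G_{ij}(\gamma)-2\partial_iU\partial_jU+\gamma_{ij}|\nabla U|_\gamma^2=8\pi T_{ij}.
\end{gather*}
Let $|\gamma|=\det\gamma$ and $A^{ij}=\sqrt{|\gamma|}\,\gamma^{ij}$, and let $\Gamma$ be the connection of $\gamma$. In three dimensions $|\gamma|G^{ij}=-\frac14\epsilon^{ikp}\epsilon^{jlq}R_{kplq}$. Inserting the coordinate formula for $R_{kplq}$ turns the equations into
\begin{align}
\dv(A\nabla U)&=4\pi\nu,\label{eq:U}\\
\inc\gamma-\tau&=\sigma.\label{eq:gam}
\end{align}
Here and below $\dv$, $\nabla$ and $\Delta$ are Euclidean. The \emph{active mass} $\nu$ and the \emph{material stress} $\sigma$ are
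\begin{equation}
\begin{split}
\nu&=e^{-2U}\sqrt{|\gamma|}\,(\rho+\tr p),\\
\sigma^{ij}&=16\pi|\gamma|\gamma^{ia}\gamma^{jb}T_{ab},
\end{split}
\label{eq:src}
\end{equation}
and the \emph{gravitational stress} is
\begin{multline}
\tau^{ij}=-\epsilon^{ikp}\epsilon^{jlq}\gamma_{ab}\Gamma^a_{kl}\Gamma^b_{pq}\\
+2|\gamma|\,(2\gamma^{ia}\gamma^{jb}-\gamma^{ij}\gamma^{ab})\,\partial_aU\partial_bU .
\end{multline}
Note that $\tau$ is quadratic in first derivatives and contains no second derivatives.

For arbitrary smooth $\gamma$ and $U$, with $\nu$ and $\sigma$ defined by Eqs.~\eqref{eq:U} and~\eqref{eq:gam}, the contracted Bianchi identity and $\dv\inc=0$ give
\begin{equation}
\partial_j\tau^{ij}=\Gamma^i_{jk}\sigma^{jk}-\Gamma^k_{kj}\sigma^{ij}+16\pi\nu A^{ij}\partial_jU .
\label{eq:bianchi}
\end{equation}

We call $g$ \emph{regular} if $U$ and $\gamma>0$ are continuous, have first derivatives in $L^2_{\rm loc}$, and tend to $0$ and $\delta$ at infinity. Such metrics belong to the Geroch--Traschen class. Their curvature is the distributional limit of the curvature of mollified metrics, so Eqs.~\eqref{eq:U} and~\eqref{eq:gam} remain the Einstein equations. If $\nu$ and $\sigma$ are measures, then so is $T_{\mu\nu}$, by Eq.~\eqref{eq:src}.

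\subsection{Defining the Fractal Source}

Let $\mathcal M$ be the Banach space of signed, scalar or tensor valued measures on $K$ with
\begin{equation}
\|\nu\|=\sup_{B_s}s^{-1-\alpha}|\nu|(B_s)<\infty .
\end{equation}
It contains $\mu$. Let $r$ be the distance from the center of the cube, which we take as the origin, and $d$ the distance from $K$.

\begin{theorem}\label{th:main}
There is $\varepsilon_0>0$ such that every $\nu\in\mathcal M$ with $\|\nu\|\le\varepsilon_0$ is the active mass of a regular static metric with the following properties.

(a) The stress $\sigma$ lies in $\mathcal M$, with $\|\sigma\|\le C\|\nu\|^2$. The metric is H\"older continuous with exponent $\alpha$. Off $\R\times K$ it is smooth and Ricci flat.

(b) Put $U_1(x)=-\int|x-y|^{-1}d\nu(y)$. Both $f=U-U_1$ and $f=\gamma-\delta$ satisfy
\[
(1+r)|f|+d^2|\nabla f|\le C\|\nu\|^2 .
\]

(c) With $M=\nu(K)$,
\[
g=-\Big(1-\frac{2M}r\Big)dt^2+\Big(1+\frac{2M}r\Big)dx^2+O\Big(\frac{\log r}{r^2}\Big),
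\]
and the first derivatives of the error are $O(r^{-3}\log r)$. In particular, the ADM mass is $M$.
\end{theorem}

For $\nu=M\mu\ne0$, the support of the stress-energy is exactly the sponge. Rescaling to side $L$ realizes $2M=SL$ for all sufficiently small $|S|$. The proof occupies the rest of this section and the next.

\subsection{Rigidity of the Sponge}

Write $\nabla^su$ for the symmetrized gradient of a smooth vector field $u$. A \emph{rigid motion} is a field with $\nabla^su=0$. The next lemma is an inequality of Korn type that involves the strain on $K$ only.

\begin{lemma}\label{lem:korn}
For each cell $Q$ of side $\ell$ there are a linear map $u\mapsto R_Qu$ into the rigid motions and a measure $\lambda_Q$ on $K\cap Q$ with
\begin{equation}
\lambda_Q(B_s)\le C\min(1,s/\ell)^{1+\alpha},
\label{eq:lam}
\end{equation}
such that the following hold within distance $O(\ell)$ of $Q$.

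(a) $|R_Qu-u|\le C\ell\sup|\nabla u|$.

(b) If $Q'$ has side comparable to $\ell$ and distance $O(\ell)$ from $Q$, then
\[
|R_Qu-R_{Q'}u|\le C\ell\int|\nabla^su|\,d\Lambda .
\]
Here $\Lambda$ is a sum of boundedly many $\lambda_{Q''}$, over cells of side comparable to $\ell$ at distance $O(\ell)$ from $Q$.

The constants also depend on those implicit in the hypotheses.
\end{lemma}

\begin{proof}
\emph{Step 1: the carpet.} Place a copy of the triangulation (G2) in each first-level cell of $Z$. Triangles are infinitesimally rigid, and so is the union of two rigid planar trusses with two common nodes. By (G3), the union $T$ of these copies is therefore rigid. Its nodes include the corners of the unit square and of all first-level cells.

Along a bar from $x$ to $y$ with direction $n$,
\[
n\cdot(u(y)-u(x))=\int_{[x,y]}n\cdot(\nabla^su)\,n\,d\mathcal H^1 ,
\]
where $\mathcal H^1$ is length. By finite-dimensional linear algebra, a planar field $u$ thus agrees with a rigid motion at all nodes, up to an error $C\int_T|\nabla^su|\,d\mathcal H^1$.

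For a cell $q$ of $Z$, let $T(q)$ be the scaled copy of $T$, and let $r_qu$ be the least-squares rigid fit to $u$ at the corners of $q$. If $q'$ is a child of $q$, then, with a scale-independent constant,
\[
\sup_q|r_{q'}u-r_qu|\le C\int_{T(q)}|\nabla^su|\,d\mathcal H^1 .
\]
For $x\in E\times E$, sum this over the nested corner cells that contain $x$. Their fits converge to $u(x)$ at $x$. Integrating over $x$ gives
\begin{equation}
\int|u-r_{[0,1]^2}u|\,d(\eta\times\eta)\le C\int|\nabla^su|\,d\lambda_2 ,
\label{eq:plane}
\end{equation}
where $\lambda_2=\sum_{n\ge0}4^{-n}\sum_q\mathcal H^1|_{T(q)}$, and $q$ runs over the $4^n$ cells of level $n$ that generate $E\times E$.

We have $\lambda_2(B_s)\le Cs$. Indeed, a level with $b^{-n}\ge s$ contributes at most $C4^{-n}s$, and any other level has total mass at most $Cb^{-n}$.

Estimate~\eqref{eq:plane} also holds, with a single rigid motion, for two carpets that share a side. The reason is that the two fits agree up to the same error at two common corners.

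\emph{Step 2: the cube.} Let $\pi=\eta_1\times\eta_2\times\eta_3$ be either $\eta\times\eta\times\eta$, or the average of this measure and its translate to a face-adjacent unit cube. Define a seminorm $N(u)$ as follows. In each plane $x_i=\text{const}$, take the $L^1$ distance of the two tangential components of $u$ from the planar rigid motions, with respect to the other two factors of $\pi$. Integrate over $\eta_i$ and sum over $i$. By (G1) and Step~1,
\begin{equation}
N(u)\le C\int|\nabla^su|\,d\lambda .
\label{eq:N}
\end{equation}
Here $\lambda$ is the sum of $\lambda_2\times\eta$ over the three orientations and the one or two cubes. It is carried by the sponge in those cubes, and $\lambda(B_s)\le Cs^{1+\alpha}$.

Let $M_i$ and $\Pi_i$ be the $L^2(\eta_i)$ projections, in the variable $x_i$, onto constant and affine functions. They are bounded on $L^1(\pi)$. The $i$th component of a planar rigid motion is independent of $x_i$ and affine in the other variable. Hence the $L^1(\pi)$ norms of $(1-M_i)u_i$ and of $(1-\Pi_j)u_i$, $j\ne i$, are at most $CN(u)$. The field
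\[
v=(M_1\Pi_2\Pi_3u_1,\ \Pi_1M_2\Pi_3u_2,\ \Pi_1\Pi_2M_3u_3)
\]
therefore satisfies $\|u-v\|_{L^1(\pi)}\le CN(u)$.

This $v$ lies in a fixed finite-dimensional space of polynomials. In that space $\partial_iv_i=0$ for each $i$, and $\partial_1v_2+\partial_2v_1$ is an affine function of $x_3$ alone, and cyclically. If $N(v)=0$, these affine functions vanish at more than one point, so $v$ is rigid. Equivalence of norms on the quotient by rigid motions now gives
\begin{equation}
\inf_{R\ \rm rigid}\|u-R\|_{L^1(\pi)}\le CN(u).
\label{eq:korn}
\end{equation}

\emph{Step 3: chains.} Let $\pi_Q$ and $\lambda_Q$ be the images of the one-cube measures $\pi$ and $\lambda$ under the similarity onto $Q$. Let $R_Q$ be the $L^2(\pi_Q)$ projection onto the rigid motions. For every rigid $R$, within distance $O(\ell)$ of $Q$,
\[
|R_Qu-R|\le C\|u-R\|_{L^1(\pi_Q)} .
\]
A constant $R$ gives (a).

Equations~\eqref{eq:N} and~\eqref{eq:korn}, rescaled, give (b) when $Q$ and $Q'$ share a face and have the same level. They also give it when $Q'$ is a corner child of $Q$, since then $\pi_{Q'}\le8\pi_Q$.

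In general, $Q$ and $Q'$ have ancestors of a common level, boundedly many generations up, that touch or coincide. By (G3), they are linked by boundedly many steps of the two kinds just treated. Adding the estimates proves (b).
\end{proof}

\subsection{Anchoring the Gravitational Stress}

For symmetric tensor fields put
\[
\|\tau\|_*=\int_{\R^3}|\tau|+\sup_{B_s}s^{-1-2\alpha}\int_{B_s}|\tau| .
\]

\begin{lemma}\label{lem:P}
There is a linear map $P$ into the symmetric tensor measures in $\mathcal M$, with $\|P\tau\|\le C\|\tau\|_*$, such that $\dv\tau=0$ on $\R^3\setminus K$ implies $\dv(\tau+P\tau)=0$ on $\R^3$.
\end{lemma}

The map $P$ is dual to a Whitney extension by rigid motions. Extensions of this kind were used by Dur\'an and Muschietti~\cite{dm} to prove Korn's inequality on domains.

\begin{proof}
Decompose $\R^3\setminus K$ into Whitney cubes $W$, with sides $\ell_W$ comparable to their distance from $K$. Take the associated partition of unity $\varphi_W$, with $|\nabla\varphi_W|\le C/\ell_W$~\cite{stein}. If $\ell_W\le1$, choose a cell $Q(W)$ of comparable side that contains a point of $K$ nearest to $W$. Otherwise let $Q(W)$ be the unit cube. For $u\in C_c^\infty$ define
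\[
\tilde u=\sum_W\varphi_WR_{Q(W)}u .
\]
On $W$, the strain $\nabla^s\tilde u$ is the symmetric part of
\[
\sum_{W'}\nabla\varphi_{W'}\otimes\big(R_{Q(W')}u-R_{Q(W)}u\big),
\]
where $W'$ runs over the neighbors of $W$. This vanishes for large $W$. For the other cubes, Lemma~\ref{lem:korn}(b) bounds it by $C\int|\nabla^su|\,d\Lambda_W$. Here $\Lambda_W$ is carried by $K$, lies within distance $C\ell_W$ of $W$, and obeys Eq.~\eqref{eq:lam} with $\ell=\ell_W$.

Apply the Hahn--Banach theorem in $L^1(\Lambda_W)$ to the six coefficients of each difference of rigid motions. This gives kernels $\kappa_W$, independent of $u$ and with $|\kappa_W|\le C$, such that for $x\in W$
\[
\nabla^s\tilde u(x)=\int\kappa_W(x,y)\,\nabla^su(y)\,d\Lambda_W(y).
\]
Define
\[
P\tau=-\sum_W\Big(\int_W\kappa_W(x,\cdot)^{\mathsf T}\tau(x)\,dx\Big)\Lambda_W .
\]
Then $|P\tau|\le C\sum_W(\int_W|\tau|)\Lambda_W$, and
\begin{equation}
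\int\nabla^su:d(P\tau)=-\int\tau:\nabla^s\tilde u .
\label{eq:dual}
\end{equation}

Let $\|\tau\|_*=1$ and $s\le1$, and consider the contributions to $|P\tau|(B_s)$. Contributing cubes with $\ell_W\le s$ lie in $B_{Cs}$ and give at most $Cs^{1+2\alpha}$ in total. For each dyadic $\ell$ between $s$ and $C$, boundedly many cubes contribute, each at most $C\ell^{1+2\alpha}(s/\ell)^{1+\alpha}$. The sum is at most $Cs^{1+\alpha}$, which proves the bound on $P$.

Now suppose that $\dv\tau=0$ off $K$. The field $v=u-\tilde u$ is smooth off $K$ and has bounded strain. By Lemma~\ref{lem:korn}(a), $|v|\le C_ud$. Choose cutoffs $\chi_j\in C_c^\infty(\R^3\setminus K)$ with values in $[0,1]$, equal to one on $\{1/j\le d\le j\}$, and with $|\nabla\chi_j|\le C/d$. Then $\int\tau:\nabla^s(\chi_jv)=0$. The term containing $\nabla\chi_j$ is bounded by a constant times the integral of $|\tau|$ over $\{d<1/j\}\cup\{d>j\}$, which tends to zero. Thus $\int\tau:\nabla^sv=0$. Together with Eq.~\eqref{eq:dual}, this says that $\dv(\tau+P\tau)=0$.
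\end{proof}

\subsection{The Source-Induced Metric}

For $x\notin K$, let $\|F\|_x$ be the supremum of $|F|$ on the ball $B_{d(x)/2}(x)$, plus $d(x)^{1/2}$ times the $C^{1/2}$ seminorm of $F$ there. Put $\omega(d)=\min(d^{\alpha-1},d^{-2})$. Let $Y$ be the Banach space with norm
\[
\|F\|_Y=\sup_{B_s}\Big(s^{-1-2\alpha}\!\int_{B_s}\!|F|^2\Big)^{1/2}+\sup_{x\notin K}\frac{\|F\|_x}{\omega(d(x))}.
\]
Let $X$ consist of the continuous functions that vanish at infinity and have weak gradient in $Y$, with $\|f\|_X=\|\nabla f\|_Y$.

By Morrey's lemma~\cite{gtr}, functions in $X$ are H\"older continuous with exponent $\alpha$. Together with the decay of the gradient, this gives $\|f\|_x\le C\|f\|_X/(1+|x|)$. Hence multiplication is bounded from $X\times Y$ to $Y$ and from $X\times X$ to $X$. Also $Y\subset L^2$, and $\|FF'\|_*\le C\|F\|_Y\|F'\|_Y$.

\begin{lemma}\label{lem:pot}
Let $\Delta^{-1}$ be convolution with $-1/(4\pi r)$. The following maps into $X$ are bounded:

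(a) $\nu\mapsto\Delta^{-1}\nu$ on $\mathcal M$;

(b) $(F,F')\mapsto\Delta^{-1}(FF')$ on $Y\times Y$;

(c) $(f,F)\mapsto\Delta^{-1}\dv(fF)$ on $X\times Y$.

In case (c) the potential is $O(r^{-2}\log r)$ at infinity.
\end{lemma}

\begin{proof}
Take arguments of norm one and call the potential $\phi$. Given a ball $B_s$, split the source into its parts inside and outside the concentric ball $B_{2s}$.

In cases (a) and (b) the source $\zeta$ has bounded total mass, and $|\zeta|(B_a)\le Ca^{1+\alpha}$ for every ball. Since $\int|x-y|^{-2}|x-z|^{-2}dx$ is a constant multiple of $|y-z|^{-1}$, the inner part obeys
\[
\int|\nabla\phi_{\rm in}|^2\le C\iint_{B_{2s}\times B_{2s}}\frac{d|\zeta|(y)\,d|\zeta|(z)}{|y-z|}\le Cs^{1+2\alpha}.
\]
On $B_s$ the outer part obeys
\[
|\nabla\phi_{\rm out}|\le C\sum_{j\ge0}(2^js)^{\alpha-1}\le Cs^{\alpha-1}.
\]
The same two bounds hold in case (c). The first follows because $\nabla\Delta^{-1}\dv$ is bounded on $L^2$. The second follows because its kernel is $O(|x-y|^{-3})$ and $\int_{B_a}|fF|\le Ca^{2+\alpha}$. This controls the first term of $\|\nabla\phi\|_Y$.

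At infinity $FF'=O(r^{-4})$ and $fF=O(r^{-3})$. Direct integration gives $|\phi|\le C/(1+r)$ in all cases, and $\phi=O(r^{-2}\log r)$ in case (c). With Morrey's lemma, the oscillation of $\phi$ on $B_{3d/4}(x)$ is therefore at most $Cd\,\omega(d)$.

On that ball $\Delta\phi=\psi+\dv\Psi$, where $|\psi|\le C\omega^2$ and the scaled $C^{1/2}$ norm of $\Psi$ is at most $C\omega$. The interior $C^{1,1/2}$ estimate~\cite[Thm.~8.32]{gtr} gives $\|\nabla\phi\|_x\le C(\omega+d\omega^2)\le C\omega$.
\end{proof}

Write $\gamma=\delta+k$ and $\bar k=k-\frac12(\tr k)\delta$, so that $k=\bar k-(\tr\bar k)\delta$. For $w=(k,U)\in X^7$ consider the system
\begin{align}
U&=\Delta^{-1}\big[4\pi\nu-\dv\big((A-\delta)\nabla U\big)\big],\label{eq:fixU}\\
\bar k&=-\Delta^{-1}\big[\tau(w)+P\tau(w)\big].\label{eq:fixk}
\end{align}
The matrix $A$ and the coefficients of $\tau$ are convergent power series in $k$, and $X$ is a Banach algebra. By Lemmas~\ref{lem:P} and~\ref{lem:pot}, the system has the form $w=(0,U_1)+\Phi(w)$. Here $\Phi$ is analytic near $0\in X^7$ and vanishes there to second order.

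The analytic implicit function theorem gives a unique small solution for $\|\nu\|\le\varepsilon_0$. It is the sum of a series
\begin{equation}
w=\sum_{n\ge1}w_n,\qquad w_1=(0,U_1),
\end{equation}
convergent in $X^7$, with $w_n$ homogeneous of degree $n$ in $\nu$. This yields the H\"older continuity and part (b) of Theorem~\ref{th:main}.

The map $\nu\mapsto P\tau(w)\in\mathcal M$ is also analytic and vanishes to second order. For two sources $\nu,\nu'$ with solutions $w,w'$ we thus have
\begin{equation}
\|P\tau(w)-P\tau(w')\|\le C(\|\nu\|+\|\nu'\|)\,\|\nu-\nu'\| .
\label{eq:lip}
\end{equation}

\section{Ricci Tensor and Vacuum Character}
\label{sec:vac}

\subsection{Vacuum in the Holes}

Equation~\eqref{eq:fixU} is Eq.~\eqref{eq:U}. To obtain Eq.~\eqref{eq:gam} we use the identity
\[
(\inc k)_{ij}=-\Delta\bar k_{ij}+\partial_i\partial_l\bar k_{jl}+\partial_j\partial_l\bar k_{il}-\delta_{ij}\partial_l\partial_m\bar k_{lm}.
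\]
It suffices to show that $\dv\bar k=0$. We argue order by order, as in post-Minkowskian expansions~\cite{bd}.

Let $\tau_n$ be the part of $\tau(w)$ of degree $n$, which depends only on $w_1,\dots,w_{n-1}$. Put $\sigma_n=\inc k_n-\tau_n$. Off $K$, each $w_n$ solves a Poisson equation whose right side is built from lower orders. Hence all $w_n$ are smooth there.

We claim that $\sigma_n=P\tau_n$. For $n=1$ both sides vanish. Suppose that the claim holds below order $n$, so that $\sigma_j=0$ off $K$ for $j<n$. Apply Eq.~\eqref{eq:bianchi} off $K$ to the smooth fields $\sum_{j\le n}z^jw_j$, and take the coefficient of $z^n$. The active mass vanishes there through order $n$. The connection has no term of order zero, so only $\sigma_j$ with $j<n$ occur. Therefore $\dv\tau_n=0$ off $K$.

Lemma~\ref{lem:P} now gives $\dv(\tau_n+P\tau_n)=0$ on all of $\R^3$. By Eq.~\eqref{eq:fixk}, $\dv\bar k_n$ is harmonic. It is also square integrable, so it vanishes. Thus
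\[
\inc k_n=-\Delta\bar k_n=\tau_n+P\tau_n ,
\]
which proves the claim.

Summing over $n$ gives Eq.~\eqref{eq:gam} with $\sigma=P\tau(w)\in\mathcal M$. Off $K$ the solution is locally $C^{1,1/2}$ and obeys $\Delta\bar k=-\tau(w)$ and $\dv(A\nabla U)=0$. Repeated Schauder estimates make it smooth. Since $\nu$ and $\sigma$ vanish there, $g$ is Ricci flat there. This proves part (a).

\subsection{The Far Field}

The finite measure $\zeta=\tau+\sigma$ is divergence free. Testing it with linear functions cut off at a large radius shows that $\zeta(\R^3)=0$. Hence
\[
\bar k(x)=\frac1{4\pi}\int\Big(\frac1{|x-y|}-\frac1{|x|}\Big)d\zeta(y)=O\Big(\frac{\log r}{r^2}\Big),
\]
because $\zeta=O(r^{-4})$ at infinity. Equation~\eqref{eq:fixU} and Lemma~\ref{lem:pot}(c) give $U=-M/r+O(r^{-2}\log r)$. The interior estimate used in Lemma~\ref{lem:pot} bounds the first derivatives of both errors by $O(r^{-3}\log r)$. This proves part (c) and completes the proof of Theorem~\ref{th:main}.

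\section{Geodesic Motion and Repulsion}
\label{sec:geo}

\subsection{Shortcuts and Free Fall}

Let $h=e^{-2U}\gamma$ be the physical spatial metric.

\begin{theorem}\label{th:rep}
Let $\nu=M\mu$ with $M<0$ and $|M|$ sufficiently small.

(a) Everywhere $h<\delta$ and $e^{2U}>1$.

(b) Along every timelike or null geodesic in the region $r\ge1$, with dots denoting affine derivatives,
\begin{equation}
(r^2)^{\cdot\cdot}\ge|\dot x|^2+c\,|M|\,\dot t^2/r>0 .
\label{eq:conv}
\end{equation}
A body released from rest in this region escapes to infinity, and the region contains no bound orbit.
\end{theorem}

\begin{proof}
Since $K$ lies in the ball $r\le\sqrt3/2$, we have $U_1\ge|M|/(1+r)$. By Theorem~\ref{th:main}(b), $U-U_1$ and $k$ are $O(M^2/(1+r))$. This gives (a).

For $r\ge1$ and $y\in K$ we have $d\ge r/8$, $x\cdot(x-y)\ge r^2/8$ and $|x-y|\le2r$. Therefore
\[
-x\cdot\nabla U_1=|M|\int\frac{x\cdot(x-y)}{|x-y|^3}\,d\mu(y)\ge\frac{|M|}{64r}.
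\]
The geodesic equation is
\[
\ddot x^i=-e^{2U}h^{ij}\partial_jU\,\dot t^2-\Gamma^i_{jk}(h)\,\dot x^j\dot x^k .
\]
By Theorem~\ref{th:main}(b), the coefficient of $\dot t^2$ is $-\partial_iU_1+O(M^2/r^2)$, and $\Gamma(h)=O(|M|/r^2)$. Inserting this into $(r^2)^{\cdot\cdot}=2|\dot x|^2+2x\cdot\ddot x$ gives Eq.~\eqref{eq:conv}.

The energy $e^{2U}\dot t$ is a nonzero constant, and $|\dot x|\le C|\dot t|$. So the geodesic continues as long as it stays in $r\ge1$. On bounded parts of that region, $(r^2)^{\cdot\cdot}$ has a positive lower bound. The last two assertions follow.
\end{proof}

Part (a) gives a precise form, in these coordinates, to the shortcuts envisaged in Ref.~\cite{svozil}: every spatial curve is shorter than its Euclidean image. For a body released from rest far away, Theorem~\ref{th:main}(c) gives the radial acceleration $-M/r^2+O(r^{-3}\log r)$. The leading term is the one found there, with $2M=SL$.

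\subsection{A Signature of the Sponge}

For $b=3$, a $\mu$-distributed point is $y=\sum_{n\ge1}3^{-n}\xi_n$. The $\xi_n$ are independent and uniform on the twenty vectors in $\{-1,0,1\}^3$ with at most one zero entry.

By cubic symmetry, the first three moments of $\xi_{n,1}+i\xi_{n,2}$ vanish, so the fourth moments add. Each level has $\langle\xi_{n,1}^4-3\xi_{n,1}^2\xi_{n,2}^2\rangle=\frac45-\frac95=-1$. Thus $\langle y_1^4-3y_1^2y_2^2\rangle=-1/80$, against $-1/120$ for a solid cube. For a sponge of side $L$, the Legendre expansion gives
\[
U_1=-\frac Mr+\frac{7ML^4}{128\,r^5}\Big(\sum_i\frac{x_i^4}{r^4}-\frac35\Big)+O(r^{-7}).
\]
At first order in $M$, the leading departure from a point mass is $3/2$ times that of a solid cube.

\section{Energy Conditions and Exotic Matter}
\label{sec:en}

\subsection{Fractals That Cannot Be Static Sources}

A Borel set is \emph{purely unrectifiable} if it meets every Lipschitz curve in zero length.

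\begin{theorem}\label{th:nogo}
Let $g$ be a regular static metric that is smooth and Ricci flat outside a compact set $K'\subset\R^3$ of zero volume. Suppose that either

(a) $K'$ has zero Newtonian capacity, or

(b) $\sigma$ is a finite measure carried by a purely unrectifiable set.

Then $U=0$, $\gamma$ is flat, and there is no source.
\end{theorem}

No smallness, sign or energy condition is assumed.

\begin{proof}
We first show that $\sigma=0$. In case (a) there are test functions $0\le\chi_j\le1$, equal to one near $K'$, that tend to zero in $H^1$ and almost everywhere. By Eq.~\eqref{eq:gam}, $\sigma\in H^{-1}_{\rm loc}+L^1_{\rm loc}$. So $\langle\sigma,\varphi\rangle=\langle\sigma,\chi_j\varphi\rangle\to0$ for every test field $\varphi$.

In case (b), each row of $\sigma+\tau=\inc\gamma$ is a divergence-free vector measure. After multiplication by a cutoff, it is a finite vector measure whose divergence is a finite measure. By Smirnov's theorem~\cite{smirnov}, the total variation of such a measure is an integral of length measures of Lipschitz curves. It therefore vanishes on purely unrectifiable sets. These sets have zero volume by Fubini's theorem, so $\tau$ vanishes on them too. Hence $\sigma=0$.

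With $\sigma=0$, Eq.~\eqref{eq:gam} states that, as distributions,
\[
\mathrm{Ric}(\gamma)=2\,dU\otimes dU\ge0 .
\]
This positivity is familiar from the smooth theory~\cite{anderson}. Mondino and Ryborz~\cite{mr} proved that a continuous metric on an $n$-manifold with $L^2_{\rm loc}$ Christoffel symbols, nonnegative distributional Ricci curvature and at most exponential volume growth satisfies the curvature-dimension condition $\mathrm{CD}(0,n)$. The Bishop--Gromov inequality follows~\cite{sturm}: for geodesic balls of $\gamma$ about any point, $\mathrm{vol}(B_s)/(\frac43\pi s^3)$ is nonincreasing in $s$.

This ratio tends to one as $s\to0$, because $\gamma$ is continuous. It also tends to one as $s\to\infty$, because $\gamma\to\delta$. So it is identically one.

At points outside $K'$, the ratio has the expansion $1-R(\gamma)s^2/30+o(s^2)$. Thus $2|\nabla U|_\gamma^2=R(\gamma)=0$ almost everywhere, and $U=0$. It follows that $\nu=0$ and $\mathrm{Ric}(\gamma)=0$. In three dimensions this means that $\gamma$ is flat.
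\end{proof}

Compact sets of finite length have zero capacity~\cite{eg}, so they cannot be sources. By Eq.~\eqref{eq:dim}, Theorem~\ref{th:main} provides sources of either sign whose dimension tends to one as $b\to\infty$. \emph{The infimum of the Hausdorff dimensions of regular static sources is therefore exactly one.}

The theorems also separate the three fractals pictured in Ref.~\cite{svozil}. The Cantor set is excluded by (a). The Koch curve is purely unrectifiable, so it cannot be a source whose stress is a measure. The Menger sponge is a source, by Theorem~\ref{th:main}.

Dimension alone does not decide the matter. Let $N\subset\R$ be a Borel set of zero length. A Lipschitz curve has zero velocity at almost every time spent in $N^3$, so $N^3$ is purely unrectifiable. Part (b) thus covers Cantor dusts of dimension arbitrarily close to three.

\subsection{Nature of the Source on the Sponge}

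For $b=3$, the digit $1$ has frequency $1/5$ in each coordinate of a $\mu$-typical point, and frequency $1/3$ for a Lebesgue-typical number. So $\mu$ itself is carried by a set $N^3$ of the kind just described. The same observation is known from analysis on the carpet~\cite{bp}.

By Theorem~\ref{th:nogo}, the stress of a nonflat static Menger sponge cannot be absolutely continuous with respect to $\mu$. Matter whose energy is distributed like $\mu$, and whose stress is bounded by a multiple of its energy density, therefore cannot form such a sponge, whatever its sign.

This obstruction disappears if extra mass is placed on the bars. Put $dV=e^{-2U}\sqrt{|\gamma|}\,d^3x$. Equation~\eqref{eq:src} gives, for weak fields,
\begin{equation}
\rho\,dV=\nu-\tr p\,dV,\qquad |p|\,dV\le|\sigma|/40 ,
\label{eq:rho}
\end{equation}
where tensors carry the Hilbert--Schmidt norm. There are two regimes.

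\begin{itemize}
\item \textbf{Attractive regime.} For small $m>0$, Eq.~\eqref{eq:lip} shows that $\nu\mapsto m\mu+|\sigma(\nu)|$ is a contraction of the ball of radius $2m\|\mu\|$ in $\mathcal M$. Its fixed point satisfies $\nu\ge|\sigma|$, so $\rho\ge|p|$ by Eq.~\eqref{eq:rho}. Every sponge $K$ thus carries a static source of mass $m+O(m^2)$ that obeys the dominant energy condition.
\item \textbf{Repulsive regime.} For $\nu=M\mu$ with small $M<0$, the active mass is negative and $\int\rho\,dV=M+O(M^2)<0$. The strong and weak energy conditions both fail. The failure is confined to a set of zero volume, and the metric stays continuous across it.
\end{itemize}

\section{Discussion}
\label{sec:disc}

The postulated Schwarzschild field of Ref.~\cite{svozil} can be replaced by a solution of Einstein's equations with the Menger sponge as its source. The argument has three steps.

\begin{enumerate}
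\item Braced carpets, stacked over a Cantor set, make the sponge rigid at every scale.
\item Rigidity allows the gravitational stress in the holes to be balanced by a material stress on the sponge, of dimension greater than one.
\item The weak-field series then converges, and the Bianchi identity keeps the holes empty at every order.
\end{enumerate}

The result has the following limits.

\begin{itemize}
\item The fields are weak. Any given mass is realized by a large enough sponge, but we do not reach $|M|$ comparable to the side length.
\item The sign of the mass is an input. The same sponge, with the same vacancy fractions, carries solutions of both signs. Einstein's equations therefore permit the relation $2M=SL$ for small $|S|$, but they cannot derive it from the vacancy pattern.
\item The stress is obtained from equilibrium and not from a constitutive law. We make no claim about stability.
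\end{itemize}

Two questions seem natural. One is whether a law of elasticity on the sponge selects a preferred stress among those that balance gravity. The other is whether the Koch curve can support a regular static field when its stress is a distribution that is not a measure, a case that Theorem~\ref{th:nogo} leaves open.

\end{document}
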